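# A short proof of the Krummel–Wickramasekera decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krummel and Wickramasekera split the points of density at least $q$ of an area-minimizing current into two sets. On one, the current decays to a plane at a uniform power rate. On the other, it has a locally uniform weak approximation property by non-planar cones. We give a short proof of the full theorem, including the existence of the planar frequency. It uses a single quantity, the density drop divided by the optimal height excess, which we show is almost monotone without any decay assumption.

## 1. Introduction

Fix $n\ge2$, $m\ge1$ and $q\ge2$. A *plane* is an $n$-dimensional linear subspace of $\mathbb R^{n+m}$. A current is *minimizing* in an open set if it is a locally area-minimizing integer rectifiable $n$-current without boundary there. We write $S$ for the approximate tangent plane of $T$, and $T_{Z,r}$ for the image of $T$ under $X\mapsto (X-Z)/r$.

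Given a plane $P$, write $X=(x,y)\in P\times P^\perp$ and $\tau=\frac12\|\pi_S-\pi_P\|^2$ (Frobenius norm). Open balls are $B_r(Z)$, discs in $P$ are $D_r(x)$, and cylinders are $Q_r(x)=D_r(x)\times P^\perp$. The centre is omitted when it is $0$. Put
$$E(T,P,B_\rho(Z))^2=\rho^{-n-2}\int_{B_\rho(Z)}\operatorname{dist}^2(X,Z+P)\,d\|T\|.$$
The *planar frequency* is
$$N_{T,P,0}(\rho)=\frac{\int_{\rho/2}^{\rho}\int_{Q_r}\tau\,d\|T\|\,dr}{\int_{Q_\rho\setminus \overline Q_{\rho/2}}|y|^2\,\big|\nabla^S|x|\big|^2\,|x|^{-1}\,d\|T\|},\tag{1.1}$$
and $N_{T,P,Z}$ is defined by translation. This is [KW, Definition 4.1], with the cutoff written as an average of indicator functions.

Let $\mathcal C_q$ be the set of cones $\sum_{i=1}^p q_i[\![P_i]\!]$, where $p\ge2$, the $q_i$ are positive integers with sum $q$, and $P_i\cap P_j$ is the same $(n-2)$-dimensional subspace (the spine) for all $i\ne j$.

**Theorem 1** ([KW, Theorem 1.1]). *For $\varepsilon,\beta\in(0,1)$ there are $R>10$, $\delta,\alpha\in(0,1)$ and $C_0$, depending only on $n,m,q,\varepsilon,\beta$, with the following property. Let $T$ be minimizing in $B_R$, with $\|T\|(B_R)\le(q+\delta)\omega_nR^n$. Then $\Sigma=\{Z\in B_1:\Theta(T,Z)\ge q\}$ is the disjoint union of a locally compact set $\mathcal S$ and a relatively closed subset $\mathcal B$ of $B_1$, and the following hold.*

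**(I)** *Each $Z_0\in\mathcal S$ has a radius $\rho_0\in(0,1/16]$ such that, for all $Z\in B_{\rho_0}(Z_0)$ with $\Theta(T,Z)\ge q$ and all $\rho\in(0,\rho_0]$, either (i) or (ii) holds.*

*(i) There is $\mathbf C\in\mathcal C_q$ such that the integrals*
$$I_1=\int_{B_\rho(Z)}\operatorname{dist}^2(X,Z+\operatorname{spt}\mathbf C)\,d\|T\|,\qquad I_2=\int_{B_\rho}\operatorname{dist}^2(Z+X,\operatorname{spt}T)\,d\|\mathbf C\|$$
*satisfy*
$$I_1<\varepsilon^2\rho^{n+2},\qquad I_1+I_2\le\beta^2\rho^{n+2}\inf_PE(T,P,B_\rho(Z))^2,$$
*and every point of $B_\rho(Z)$ of density $\ge q$ has distance $<\varepsilon\rho$ from $Z+\operatorname{spine}\mathbf C$.*

*(ii) There is an $(n-3)$-dimensional subspace $L$ such that every point of $B_\rho(Z)$ of density $\ge q$ has distance $<\varepsilon\rho$ from $Z+L$.*

**(II)** *Let $Z\in\mathcal B$.*

*(i) $\Theta(T,Z)=q$, and there is a unique plane $P_Z$ with*
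$$E(T,P_Z,B_\sigma(Z))\le C_0(\sigma/\rho)^\alpha E(T,P_Z,B_\rho(Z))\qquad(0<\sigma\le\rho\le2).$$

*(ii) With a suitable orientation, $q[\![P_Z]\!]$ is the unique tangent cone at $Z$.*

*(iii) Unless $T=q[\![Z+P_Z]\!]$ in $B_2(Z)$, the limit $\lim_{\rho\to0}N_{\widetilde T,P_Z,Z}(\rho)$ exists in $[1+\alpha,\infty)$, where $\widetilde T=T\llcorner B_{15/8}(Z)$.*

*(iv) For $Z_1,Z_2\in\mathcal B\cap B_{1/2}$,*
$$\|\pi_{P_{Z_1}}-\pi_{P_{Z_2}}\|\le C_0|Z_1-Z_2|^\alpha\sum_{i=1,2}E(T,P_{Z_i},B_2(Z_i)).$$

The exception in (II)(iii) is tacit in [KW]: in that case (1.1) is $0/0$. Our $I_2$ is taken over the whole ball, whereas [KW] omits a neighbourhood of the spine.

### Previous work

The only complete proof of Theorem 1 that I know is the original one [KW, §§4–8]. It shows that $N$ is almost monotone on intervals of scales where $T$ is assumed to decay to $P$. This takes two stopping-time decompositions, each with a quantitative unique continuation lemma. The scales are then sorted into three types and treated by five compactness lemmas, using a frequency bound for cones and the Hardt–Simon inequality.

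The monotonicity of $N$ has since been generalized by Edelen, Franco Reyna and Minter [EFM], and adapted to certain stationary varifolds by Krummel, Minter and Wickramasekera [KMW]. De Lellis and Skorobogatova [DSk] prove a related pointwise decay theorem using center manifolds. Brena and Decio [BD] exclude infinite-order contact with a minimal surface using a Whitney decomposition.

### What is new

Say that $T$ is *$\delta$-pinched in $B_r(Z)$* if it is minimizing there, $\Theta(T,Z)\ge q$, and $\|T\|(B_r(Z))\le(q+\delta)\omega_nr^n$. We always take $\delta\le1/2$. By the monotonicity formula, pinching passes to smaller concentric balls. Put
$$\phi(t)=\frac{(1-t)_+^3}{3(q+1)\omega_n},\qquad\psi=-\phi',\qquad\mu_r=\|T_{Z,r}\|,$$
and define
$$w(r)=\int\phi(|X|^2)\,d\mu_r-q\int_{\mathbb R^n}\phi(|x|^2)\,dx,\qquad h_P(r)=\int\psi(|X|^2)\,|y|^2\,d\mu_r,$$
$$h=\min_Ph_P,\qquad F=w/h.$$
A plane attaining the minimum is *optimal* at $r$. We write $h(Z,r)$, and so on, when the centre matters. A dot denotes $r\,d/dr$.

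**Theorem 2.** *There are $\delta_1,\theta\in(0,1/2]$ and $A\ge1$, depending only on $n,m,q$, with the following property. If $T$ is $\delta_1$-pinched in $B_{400}(Z)$ and $h(2)>0$, then $h>0$ on $(0,2]$, and almost everywhere there*
$$|\dot h/h-2F|\le Ah^\theta,\qquad \dot F\ge-2Ah^\theta F.\tag{1.2}$$
*Consequently, on any subinterval where $F\ge Ah^\theta$, we have $\dot h\ge Fh$, and $F+(2A/\theta)h^\theta$ is nondecreasing. The same statements hold for $h_P$ and $w/h_P$, for any fixed plane $P$.*

Theorem 2 assumes neither flatness nor decay, and $F$ involves no choice of plane. So $\mathcal S$ can be defined as the set where $F<2\alpha$ at some scale. This condition is open in $Z$, which gives the local uniformity in (I).

The key step is Lemma 5, an elementary statement about functions of one variable. It replaces the stopping-time and unique continuation arguments. We also need no classification of scales, no frequency bound for cones and no Hardt–Simon inequality. The external inputs are the classical facts in §2, which are also inputs to [KW]. No lemma of [KW] is assumed.

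The method descends from Almgren's frequency function [Alm]. For a nearly flat graph, $w$ is to leading order a Weiss energy [W] (compare [CEL]), and $1+F$ is a smoothed Almgren frequency. Projected mass also enters the frequency arguments of [O], which concern stationary varifolds and obtain doubling inward. The variable step in Lemma 5 is in the spirit of Borel's growth lemma.

## 2. Classical facts

Constants $C,c>0$ depend only on $n,m,q$. We write $X^\perp=\pi_{S^\perp}X$ and, for an oriented plane $P$, $J=\langle\vec T,\vec P\rangle$.

**(F1) Minimizing currents** ([Si, §§17, 26, 33–35], [Alm, 2.26]). They are stationary, their density is at least $1$ on the support, and
$$r^{-n}\|T\|(B_r)-\omega_n\Theta(T,0)=\int_{B_r}|X^\perp|^2|X|^{-n-2}\,d\|T\|.$$
Sequences with bounded mass subconverge to minimizing currents. The mass measures and supports converge locally, and density is upper semicontinuous jointly in the current and the point. A minimizing current with constant mass ratio about $0$ is a cone.

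For a minimizing cone with vertex density $q$, the points of density $\ge q$ form a subspace, the spine. If the cone is not planar, the spine has dimension at most $n-2$, and in the case of equality the cone belongs to $\mathcal C_q$. We also use the constancy theorem: an integer rectifiable $n$-current without boundary in a connected open subset of a plane is an integer multiple of that subset.

**(F2) Mean value inequality** ([All, 7.5], [Si, §17]). If $T$ is minimizing in $B_r(Y)$ and $Y\in\operatorname{spt}T$, then
$$\operatorname{dist}^2(Y,P)\le Cr^{-n}\int_{B_r(Y)}|y|^2\,d\|T\|.$$

**(F3) Almgren's approximation** ([Alm, 3.29–3.30], [DS2, Theorems 2.4 and 2.6]). There are $\gamma,\mathbf e_0\in(0,1)$, depending only on $n,m,q$, with the following property. Let $T$ be minimizing in $Q_{4r}(x)$, with bounded support and projection $q[\![D_{4r}(x)]\!]$. Suppose
$$\mathbf e=r^{-n}\int_{Q_{4r}(x)}(1-J)\,d\|T\|\le\mathbf e_0.$$
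Then there are a $q$-valued map $f$ on $D_r(x)$ and a set $G\subset D_r(x)$ such that $T$ equals the graph of $f$ over $G$, and
$$\operatorname{Lip}f\le C\mathbf e^\gamma,\qquad\int|Df|^2\le C\mathbf e\,r^n,$$
$$|D_r(x)\setminus G|+\|T\|\big((D_r(x)\setminus G)\times P^\perp\big)\le C\mathbf e^{1+\gamma}r^n.$$
Moreover, there is a Dirichlet minimizer $v$ with
$$\int_{D_r(x)}\Big(r^{-2}\mathcal G(f,v)^2+(|Df|-|Dv|)^2\Big)=o(\mathbf e)\,r^n,$$
uniformly as $\mathbf e\to0$. Here $\mathcal G$ is the usual metric on unordered $q$-tuples.

**(F4) Dirichlet minimizers** ([Alm, Chapter 2], [DS1, Chapter 3 and Proposition 5.1]). They are continuous and have harmonic average. A sequence bounded in $W^{1,2}$ of a disc subconverges in $L^2$ to a local minimizer, with convergence of energy on smaller discs.

A minimizer $u$ with $\int_{D_r}|u|^2=\kappa r^{n+2d}$ for all $r$, where $\kappa>0$, is homogeneous of degree $d$. In that case $r\int_{D_r}|Du|^2=d\int_{\partial D_r}|u|^2$.

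If $u$ is nonzero, $1$-homogeneous and has zero average, then its set of points of frequency at least one,
$$V=\Big\{\xi:\int_{D_r(\xi)}|u|^2=O(r^{n+2})\text{ as }r\to0\Big\},$$
is a subspace of dimension at most $n-2$ along which $u$ is invariant. If $\dim V=n-2$, then the graph of $u$ belongs to $\mathcal C_q$ and has spine $V\times\{0\}$.

**Two elementary estimates.** If $\vartheta_i$ are the principal angles between $S$ and $P$, then $\tau=\operatorname{div}_Sy=\sum\sin^2\vartheta_i$ and $|J|=\prod\cos\vartheta_i$. Hence
$$\tau\le2n(1-J),\qquad|1-\tfrac12\tau-J|\le C(1-J)^2,\qquad|X^\perp|\le|y|+\sqrt\tau\,|x|.\tag{2.1}$$
The middle bound is Taylor's formula if $J>0$, and is trivial otherwise.

For a cutoff $\chi$, testing stationarity with $\chi^2y$ gives
$$\int\chi^2\tau\,d\|T\|\le4\int|y|^2|D\chi|^2\,d\|T\|.\tag{2.2}$$
Apply this to two affine planes $Z_i+P_i$ and use the lower mass bound. For $Y\in\operatorname{spt}T$ we get
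$$\|\pi_{P_1}-\pi_{P_2}\|^2\le Cr^{-n-2}\sum_{i=1,2}\int_{B_r(Y)}\operatorname{dist}^2(X,Z_i+P_i)\,d\|T\|.\tag{2.3}$$

## 3. Two differential inequalities

**Lemma 3.** *There is $\eta_0=\eta_0(n,m,q)>0$ with the following property. Let $T$ be $\frac12$-pinched in $B_3$, let $0<\ell\le1/20$, and suppose*
$$\eta^2:=\ell^{-n-2}\int_{B_{1+10\ell}}|y|^2\,d\|T\|\le\eta_0^2.$$
*Then $T'=T\llcorner B_{1+9\ell}$ has no boundary in $Q_{1+8\ell}$, and there it projects to $q[\![P]\!]$ for a suitable orientation of $P$. Moreover $|y|\le C\eta\ell$ on $\operatorname{spt}T'$, and*
$$\int_{Q_{1+6\ell}}(1-J)\,d\|T'\|\le C\eta^2\ell^n,\qquad\int_{Q_1}\big((1-J)^2+|y|^4\big)\,d\|T'\|\le C\eta^{2+2\gamma}.\tag{3.1}$$

*Proof.* The height bound is (F2) on balls of radius $\ell$. For small $\eta_0$ it gives $|y|<\ell$, so $T'$ has no boundary in $Q_{1+8\ell}$. By constancy, its projection there is $k[\![P]\!]$, and we orient $P$ so that $k\ge0$. By (2.2), $\int\tau\,d\|T'\|\le C\eta^2\ell^n$.

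We use the competitor of [HS, Lemma 3.2]. Let $\Phi(x,y)=(x,\chi(x)y)$, where $0\le\chi\le1$, $\chi=0$ on $D_{1+6\ell}$, $\chi=1$ outside $D_{1+7\ell}$, and $|D\chi|\le2/\ell$. By the arithmetic–geometric mean inequality, the Jacobian of $\Phi$ on $S$ is at most
$$\Big(1+\frac{\tau+8|y|^2/\ell^2}{n}\Big)^{n/2}\le1+C\big(\tau+|y|^2/\ell^2\big).$$
Thus $\mathbf M(T')\le\mathbf M(\Phi_\#T')$ yields
$$\int_{Q_{1+6\ell}}(1-J)\,d\|T'\|=\|T'\|(Q_{1+6\ell})-k\omega_n(1+6\ell)^n\le C\eta^2\ell^n.$$
In particular $\|T'\|(Q_1)=k\omega_n+O(\eta^2)$. Pinching and the height bound place this mass between $q\omega_n$ and $(q+\frac12)(1+C\eta)^n\omega_n$. So $k=q$.

Cover $D_1$ by $C\ell^{-n}$ discs $D_\ell(x)$ with $x\in D_1$. In each $Q_{4\ell}(x)$, (F3) applies with $\mathbf e\le C\eta^2$. Over $G$ we have $1-J\le C\mathbf e^{2\gamma}$, and the remaining mass in $Q_\ell(x)$ is at most $C\mathbf e^{1+\gamma}\ell^n$. Hence
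$$\int_{Q_\ell(x)}(1-J)^2\,d\|T'\|\le C\eta^{2+2\gamma}\ell^n.$$
Sum over the discs and use $|y|^4\le C\eta^4$. ∎

From now on $\phi,\psi,\psi'$ are evaluated at $|X|^2$ unless otherwise indicated. For $f\in C^1_c$, testing stationarity with $fX$ gives
$$r\frac d{dr}\int f\,d\mu_r=-\int(nf+X\cdot Df)\,d\mu_r=-\int X^\perp\cdot Df\,d\mu_r.$$
Therefore, with $b=-\int\psi\,y\cdot X^\perp\,d\mu_r$,
$$\dot w=2\int\psi|X^\perp|^2\,d\mu_r,\qquad\dot h_P=2b-2\int\psi'|y|^2|X^\perp|^2\,d\mu_r.\tag{3.2}$$
At radii where $T$ is $\delta$-pinched, (F1) and Cauchy–Schwarz give
$$0\le w\le\delta,\qquad0\le h_P\le1,\qquad|\dot h_P|\le C\sqrt\delta.\tag{3.3}$$
In particular, $h$ is locally Lipschitz. The definitions and (2.3) give, for $\lambda\ge1$,
$$h_P(r)\le\lambda^{n+2}h_P(\lambda r),\qquad c\,h_P(r)\le E(T,P,B_r(Z))^2\le Ch_P(2r),\tag{3.4}$$
$$\|\pi_P-\pi_{P'}\|^2\le C(h_P+h_{P'}),\qquad h_P\le2h_{P'}+2\|\pi_P-\pi_{P'}\|^2.\tag{3.5}$$
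Suppose $P$ is optimal at $r$ and $P'$ is optimal at $r'\in[r,3r]$. Then $h_P(r)\le h_{P'}(r)\le Ch(r')$, so (3.5) gives
$$\|\pi_P-\pi_{P'}\|^2+h_P(r')\le Ch(r').\tag{3.6}$$

**Lemma 4.** *There is $K=K(n,m,q)\ge1$ with the following property. Let $T$ be $\frac12$-pinched in $B_{3r}(Z)$, let $P$ be any plane, and let $0<s\le1$. Then, at radius $r$,*
$$|\dot h_P-2w|\le\mathcal E,\qquad h_P\dot w\ge2w^2-w\mathcal E,\qquad\text{where }\mathcal E=Ks^{-K}h_P(e^sr)^{1+\gamma}.$$
*The same holds with $h$ in place of $h_P$ if $h$ is differentiable at $r$.*

*Proof.* Assume $Z=0$ and $r=1$. Take $\ell=s/20$ and define $\eta$ as in Lemma 3. Since $\psi(e^{-2s}|X|^2)\ge cs^2$ on $B_{1+s/2}$, we have $\eta^2\le Cs^{-n-4}h_P(e^s)$. We claim that
$$|\dot h_P-2b|+|w-b|\le C\eta^{2+2\gamma}.\tag{3.7}$$
The left side is at most $C$, so we may assume $\eta\le\eta_0$. The first term is then bounded using (3.2), (2.1) and (3.1).

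For the second term, testing stationarity with $\phi\,y$ gives
$$\tfrac12\int\phi\,\tau\,d\|T\|=h_P+b.$$
Since $T'$ projects to $q[\![P]\!]$, Taylor's formula gives
$$q\int_P\phi(|x|^2)\,dx=\int_{Q_1}\phi(|x|^2)J\,d\|T'\|=\int_{Q_1}\big(\phi+\psi|y|^2+O(|y|^4)\big)J\,d\|T'\|.$$
Combining these two identities,
$$w-b=\int_{Q_1}\Big(\big(1-\tfrac12\tau-J\big)\phi+(1-J)\psi|y|^2+O(|y|^4)\Big)\,d\|T'\|.$$
Now (2.1) and (3.1) prove (3.7).

By (3.2) and Cauchy–Schwarz,
$$h_P\dot w\ge2b^2\ge2w^2-4w|w-b|.$$
Together with (3.7), this proves both inequalities for $h_P$.

If $h$ is differentiable at $r$, take $P$ optimal at $r$. The function $h_P-h\ge0$ vanishes at $r$, so $\dot h=\dot h_P$ there. Also $h_P(e^sr)\le Ch(e^sr)$ by (3.6). Enlarging $K$ finishes the proof. ∎

## 4. Monotonicity

The error in Lemma 4 is superlinear in $h$, but it is evaluated at a larger radius. The next lemma brings it back to the same radius, by taking $s$ to be a small power of $h$.

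**Lemma 5.** *Given $\gamma\in(0,1)$ and $K\ge1$, put $\theta=\gamma/(K+1)$ and $A=2^{(1+\gamma)/\theta}K$. There is $\delta_0=\delta_0(\gamma,K)>0$ with the following property.*

*Let $w,h:(-\infty,5]\to[0,1]$ be locally Lipschitz, with $h(0)>0$ and $w+|h'|\le\delta_0$ a.e. Suppose that for a.e. $t<4$ and all $s\in(0,1]$,*
$$|h'-2w|\le\mathcal E,\qquad hw'\ge2w^2-w\mathcal E,\qquad\text{where }\mathcal E=Ks^{-K}h(t+s)^{1+\gamma}.$$
*Then $h>0$ on $(-\infty,0]$, and a.e. there the functions $F=w/h$ and $g=h^\theta$ satisfy*
$$|h'/h-2F|\le Ag,\qquad F'\ge-2AgF.\tag{4.1}$$

*Proof.* Consider the open set
$$U=\{t<4:\ g(t)>0,\ \ g(t+g(t))<2g(t)\}.$$
For $t\in U$, the choice $s=g(t)$ gives $\mathcal E/h\le Ah^{\gamma-K\theta}=Ag$. Since
$$F'=\frac{hw'-wh'}{h^2}\ge-\frac{2F\mathcal E}h,$$
(4.1) holds a.e. on $U$. It remains to show that $(-\infty,0]\subset U$.

Put $p=2\theta gF$. By (4.1), a.e. on $U$,
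$$|g'-p|\le Ag^2,\qquad p'=2\theta(g'F+gF')\ge2\theta F\,(p-3Ag^2).$$
Also $|g'|+p=\theta h^{\theta-1}(|h'|+2w)$. So we can choose $\delta_0$ such that $|g'|+p\le1/8$ a.e. on $\{Ag^2\ge1/8\}$. Then, a.e. on $U$,
$$|g'-p|\le\tfrac18,\qquad\text{and}\qquad p'\ge0\ \text{ wherever }p>\tfrac38.\tag{4.2}$$

Let $t_0$ maximize $g(t)-t/4$ on $[0,5]$. Since $g(0)>0$ and $g\le1$, we have $g(t_0)>0$ and $t_0<4$. Moreover
$$g(t)\le g(t_0)+(t-t_0)/4\qquad(t_0\le t\le5).\tag{4.3}$$
Hence $t_0\in U$. Also $p(t_0)\le3/8$, since otherwise (4.2) would give $g'>1/4$ a.e. just to the right of $t_0$.

Let $(t_*,t_0]$ be the largest interval of this form contained in $U$. By (4.2), if $p$ exceeded $3/8$ somewhere on it, then $p$ would stay above $3/8$ up to $t_0$. So $p\le3/8$ on this interval, and $g'\le1/2$ a.e. there.

Suppose $t_*>-\infty$. Since $F'\ge-2AF$, the function $F$ is bounded on $(t_*,t_0]$. By (4.1), so is $(\log h)'$, and hence $g(t_*)>0$. The bound $g'\le1/2$ and (4.3) give
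$$g(t)\le g(t_*)+(t-t_*)/2\qquad(t_*\le t\le5).$$
Thus $t_*\in U$. Since $U$ is open, this contradicts maximality. ∎

*Proof of Theorem 2.* Substitute $r=2e^t$, noting that $2e^5<6e^4<400$. For small $\delta_1$, (3.3) and Lemma 4 verify the hypotheses of Lemma 5, both for $h$ and for $h_P$. This gives positivity and (1.2). Where $F\ge Ah^\theta$, we get $\dot h/h\ge F$, and so
$$\frac{2A}\theta\,r\frac d{dr}h^\theta\ge2Ah^\theta F\ge-\dot F.\qquad∎$$

## 5. Blow-up

A subscript $k$ marks quantities belonging to a current $T_k$. One blow-up serves for both parts of Theorem 1.

**Lemma 6.** *Let $T_k$ be $\frac12$-pinched in $B_3$, and put $T_k'=T_k\llcorner B_{29/20}$. Suppose $0<\lambda_k\to0$, $a\ge0$, and*
$$\lambda_k^{-2}h_{k,P}(r)\to r^{2a}\qquad(0<r\le2).$$
*Then the following hold along a subsequence.*

*(a) On $\operatorname{spt}T_k'$ we have $|y|=O(\lambda_k)$, and the projection of this support covers $D_1$. There are $q$-valued maps $f_k$ on $D_{1/4}$, with $\operatorname{Lip}f_k\to0$, whose graphs equal $T'_k$ over sets $G_k$. The measure of $D_{1/4}\setminus G_k$ and the mass of $T_k'$ above it are $o(\lambda_k^2)$.*

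*(b) $f_k/\lambda_k\to u$ in $L^2(D_{1/4})$, where $u=\sum_i[\![u_i]\!]$ is a nonzero Dirichlet minimizer, homogeneous of degree $1+a$.*

*(c) Let $Z_k=(\xi_k,\lambda_k\zeta_k)$ with $(\xi_k,\zeta_k)\to(\xi,\zeta)$. Let $P_k$ be the graph of $\lambda_kM$, where $M:P\to P^\perp$ is linear. For $0<r<\frac14-|\xi|$,*
$$\lambda_k^{-2}h_{k,P_k}(Z_k,r)\to r^{-n-2}\int\psi\Big(\frac{|x-\xi|^2}{r^2}\Big)\sum_i|u_i(x)-\zeta-M(x-\xi)|^2\,dx.\tag{5.1}$$

*(d) $N_{T_k',P,0}(1/8)$ is defined for large $k$ and tends to $1+a$.*

*Proof.* Apply Lemma 3 with $\ell=1/20$, so that $\eta=O(\lambda_k)$, and then (F3) in $Q_1$. This gives (a) and $\int|Df_k|^2=O(\lambda_k^2)$. Since $|f_k|=O(\lambda_k)$ a.e. on $G_k$, the Poincaré inequality bounds $f_k/\lambda_k$ in $L^2$. By the last part of (F3) and by (F4), $f_k/\lambda_k$ subconverges in $L^2$ to a minimizer $u$, with convergence of energy on smaller discs.

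By (a), the integrals in (c) and (d) can be computed on the graph of $f_k$, with error $o(\lambda_k^2)$. On each sheet, the area element and $|\nabla^S|x||$ tend uniformly to $1$, and $\tau=(1+o(1))|Df_{k,i}|^2$. This proves (c). It also shows that the numerator and denominator of $N_{T_k',P,0}(1/8)$, divided by $\lambda_k^2$, tend to
$$\int_{1/16}^{1/8}\int_{D_r}|Du|^2\,dx\,dr\qquad\text{and}\qquad\int_{1/16}^{1/8}\frac1r\int_{\partial D_r}|u|^2\,d\mathcal H^{n-1}\,dr.$$

By the hypothesis and (5.1) with $Z_k=0$ and $M=0$, the integral $\int(r^2-|x|^2)_+^2|u|^2$ is a positive multiple of $r^{n+6+2a}$. Differentiating twice in $r^2$ shows that $\int_{D_r}|u|^2$ is a positive multiple of $r^{n+2+2a}$. Now (F4) gives (b) and (d). ∎

**Lemma 7.** *Given $\varepsilon,\beta\in(0,1)$, there is $\nu\in(0,\delta_1]$ with the following property. If $T$ is $\nu$-pinched in $B_{400}$, $h(2)>0$, and $F\le\nu$ on $(0,2]$, then (I)(i) or (I)(ii) holds with $Z=0$ and $\rho=1/8$.*

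*Proof.* Suppose $T_k$ are counterexamples with $\nu=1/k$. Rotate them so that a fixed plane $P$ is optimal at radius $1/8$, and put $\lambda_k^2=h_k(1/8)>0$. By (3.4),
$$\inf_{P'}E(T_k,P',B_{1/8})^2\ge c\lambda_k^2.$$
It therefore suffices to find, along a subsequence, a subspace $V$ of dimension at most $n-2$ with two properties:

1. $V$ contains every accumulation point of every sequence $Z_k\in B_{1/8}$ with $\Theta(T_k,Z_k)\ge q$.
2. If $\dim V=n-2$, there are cones $\mathbf C_k\in\mathcal C_q$ with spine $V$ for which $I_1+I_2=o(\lambda_k^2)$.

Indeed, for large $k$ these give (I)(i) if $\dim V=n-2$, and (I)(ii) otherwise.

By (F1), we may assume that $T_k$ converges to a minimizing cone $\mathbf C$ of vertex density $q$, and that $\lambda_k$ converges. If $\lim\lambda_k>0$, then $\mathbf C$ is not planar. In that case (F1) gives both properties, with $V=\operatorname{spine}\mathbf C$ and $\mathbf C_k=\mathbf C$.

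Now suppose $\lambda_k\to0$. Then $\operatorname{spt}\mathbf C=P$, and $h_{k,P}\to0$ locally uniformly on $(0,2]$. Theorem 2 gives
$$|\dot h_{k,P}/h_{k,P}|\le2/k+Ah_{k,P}^\theta.$$
So Lemma 6 applies with $a=0$ and yields a nonzero $1$-homogeneous minimizer $u$.

The average of $u$ is harmonic and $1$-homogeneous, so it is a linear map $M$, and
$$\sum_i|u_i-Mx|^2=|u|^2-q|Mx|^2.$$
Since $P$ is optimal at $1/8$, (5.1) forces $M=0$. Let $V\subset P$ be the subspace given by (F4).

*Property 1.* Write $Z_k=(\xi_k,\lambda_k\zeta_k)$. By Lemma 6(a), we may assume $(\xi_k,\zeta_k)\to(\xi,\zeta)$. Since $\|T_k\|\to q\mathcal H^n\llcorner P$, the current $T_k$ is $\frac12$-pinched in $B_3(Z_k)$ for large $k$. Apply Lemma 4 at $Z_k$ with $s=1$. Using $w\ge0$ and the height bound, we get
$$\dot h_{k,P}(Z_k,r)\ge-C(\lambda_k/r)^{2+2\gamma}\qquad(0<r\le1/10).$$
Integrate between two radii, divide by $\lambda_k^2$, and let $k\to\infty$. It follows that the limit in (5.1), with $M=0$, is nondecreasing on $(0,1/10]$. It is therefore bounded as $r\to0$. Since $\sum_i|u_i-\zeta|^2=|u|^2+q|\zeta|^2$, we obtain $\int_{D_r(\xi)}|u|^2=O(r^{n+2})$. Thus $\xi\in V$.

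*Property 2.* Let $\mathbf C_k$ be the graph of $\lambda_ku$, extended homogeneously. By (F4), it belongs to $\mathcal C_q$ and has spine $V$. Over a.e. $x\in G_k$, the integrands of $I_1$ and $I_2$ are at most $\mathcal G(f_k(x),\lambda_ku(x))^2$. Over every other $x\in D_{1/8}$ they are $O(\lambda_k^2)$, because $\operatorname{spt}T_k'$ and $\operatorname{spt}\mathbf C_k$ both meet the fibre and have height $O(\lambda_k)$ there. Lemma 6(a),(b) now gives $I_1+I_2=o(\lambda_k^2)$. ∎

## 6. Proof of Theorem 1

Take $\nu$ from Lemma 7 and put $\alpha=\nu/3$. Below, $C_\alpha$ denotes constants depending only on $n,m,q,\alpha$. Choose $\delta\le\nu/2$ with
$$(2A/\theta)(\delta/\alpha)^\theta\le\alpha.$$
One more smallness condition on $\delta$, of the form $C_\alpha\delta\le1/2$, appears in the last step. Choose $R>401$ with $(q+\delta)R^n\le(q+2\delta)(R-1)^n$. Then $T$ is $2\delta$-pinched in $B_{400}(Z)$ for every $Z\in\Sigma$.

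Let $Z\in\Sigma$ with $h(Z,2)>0$. Wherever $F\ge2\alpha$, we have $h=w/F\le\delta/\alpha$, and hence $(2A/\theta)h^\theta\le\alpha$. So if $F\ge2\alpha$ on $[\sigma,\rho]\subset(0,2]$, Theorem 2 gives
$$F(\sigma)\le F(\rho)+\alpha,\qquad h(\sigma)\le(\sigma/\rho)^{2\alpha}h(\rho).\tag{6.1}$$

Define
$$\mathcal S=\{Z\in\Sigma:\ w(Z,r)<2\alpha\,h(Z,r)\text{ for some }r\in(0,2]\},\qquad\mathcal B=\Sigma\setminus\mathcal S.$$
The set $\Sigma$ is relatively closed in $B_1$. Since $w$ and $h$ are continuous in $Z$, the set $\mathcal S$ is relatively open in $\Sigma$. Hence $\mathcal S$ is locally compact and $\mathcal B$ is relatively closed in $B_1$.

**Proof of (I).** Let $Z_0\in\mathcal S$, and let $r_1$ be a radius as in the definition. Choose $\rho_0\le r_1/32$ so that $B_{\rho_0}(Z_0)\subset B_1$ and $w(\cdot,r_1)<2\alpha h(\cdot,r_1)$ on this ball.

Let $Z\in\Sigma\cap B_{\rho_0}(Z_0)$. Then $h(r_1)>0$, so $h(2)>0$ by (3.4), and $F(r_1)<2\alpha$. If $F(r)>2\alpha$ for some $r<r_1$, let $r'$ be the first radius above $r$ with $F(r')=2\alpha$. Applying (6.1) on $[r,r']$ gives $F(r)\le3\alpha$. Thus $F\le\nu$ on all of $(0,r_1]$. For each $\rho\le\rho_0$, Lemma 7 applied to $T_{Z,8\rho}$ gives (I).

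**Proof of (II)(i) and (ii).** Let $Z\in\mathcal B$. If $h(2)=0$, then constancy and pinching show that $T$ is a plane of multiplicity $q$ in $B_2(Z)$, and (i)–(iii) are immediate. So assume $h(2)>0$. Then $F\ge2\alpha$ on $(0,2]$, and (6.1) holds at all these scales.

Let $P(r)$ be optimal at $r$. Sum the bound on the planes in (3.6) over dyadic radii, using (6.1). This shows that $P(r)$ converges to a plane $P_Z$ as $r\to0$, with $\|\pi_{P(r)}-\pi_{P_Z}\|^2\le C_\alpha h(r)$. By (3.5),
$$h\le h_{P_Z}\le C_\alpha h\qquad\text{on }(0,2].\tag{6.2}$$
For $\sigma\le\rho/2$, (3.4), (6.1) and (6.2) give
$$E(T,P_Z,B_\sigma(Z))^2\le C_\alpha h(2\sigma)\le C_\alpha(\sigma/\rho)^{2\alpha}E(T,P_Z,B_\rho(Z))^2.$$
For $\rho/2<\sigma\le\rho$, the estimate in (i) is trivial.

Every tangent cone at $Z$ is therefore supported in $P_Z$. By constancy it is an integer multiple of $[\![P_Z]\!]$, and by pinching that integer is $\pm q$. This gives $\Theta(T,Z)=q$ and the uniqueness of $P_Z$. Since $r\mapsto T_{Z,r}$ is weakly continuous, its set of limits as $r\to0$ is connected. So only one sign occurs.

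**Proof of (II)(iv).** Apply (2.3) with $Y=Z_1$ and $r=|Z_1-Z_2|<1$. Since $B_r(Z_1)\subset B_{2r}(Z_i)$, we get
$$\|\pi_{P_{Z_1}}-\pi_{P_{Z_2}}\|\le C\sum_{i=1,2}E(T,P_{Z_i},B_{2r}(Z_i)).$$
Now use (i).

**Proof of (II)(iii).** Translate $Z$ to $0$ and write $P=P_Z$. By (6.1) and (6.2), $w/h_P\ge2\alpha/C_\alpha$ and $h_P(r)\le C_\alpha r^{2\alpha}$. Theorem 2 for the fixed plane $P$ shows that
$$w/h_P+(2A/\theta)h_P^\theta$$
is nondecreasing for small $r$. So $w/h_P$ has a finite limit $a$ as $r\to0$, and $\dot h_P/h_P\to2a$ by (1.2). The bound $h_P\le C_\alpha r^{2\alpha}$ forces $a\ge\alpha$.

Let $\rho_k\to0$. Since $\dot h_P/h_P\to2a$, Lemma 6 applies to $T_k=T_{0,8\rho_k}$ with $\lambda_k^2=h_P(8\rho_k)$. Along a subsequence, it gives $N_{T_k',P,0}(1/8)\to1+a$.

It remains to check that $\widetilde T$ has no other sheets in small cylinders. Let $0\ne X=(x,y)\in\operatorname{spt}\widetilde T$. Apply (F2) on $B_{|X|/30}(X)$, and use (6.2) and $h\le\delta/\alpha$. For small $\delta$,
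$$|y|^2\le C|X|^2\,h_P\big(\tfrac{16}{15}|X|\big)\le C_\alpha\delta\,|X|^2\le\tfrac12|X|^2.$$
Hence $\operatorname{spt}\widetilde T\cap Q_\rho\subset B_{2\rho}$. By scale invariance, $N_{\widetilde T,P,0}(\rho_k)=N_{T_k',P,0}(1/8)$ for large $k$. Since the sequence $\rho_k$ was arbitrary,
$$\lim_{\rho\to0}N_{\widetilde T,P,0}(\rho)=1+a\in[1+\alpha,\infty).\qquad∎$$

## References

[All] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972), 417–491.

[Alm] F. J. Almgren, Jr., *Almgren's Big Regularity Paper*, World Scientific, 2000.

[BD] C. Brena and S. Decio, *Unique continuation for area minimizing currents*, arXiv:2406.07600.

[CEL] O. Chodosh, N. Edelen and C. Li, *Weiss monotonicity and capillary hypersurfaces*, arXiv:2506.02146.

[DSk] C. De Lellis and A. Skorobogatova, *The fine structure of the singular set of area-minimizing integral currents I: the singularity degree of flat singular points*, Ars Inveniendi Analytica (2025), Paper No. 3.

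[DS1] C. De Lellis and E. Spadaro, *Q-valued functions revisited*, Mem. Amer. Math. Soc. 211 (2011), no. 991.

[DS2] C. De Lellis and E. Spadaro, *Regularity of area minimizing currents I: gradient $L^p$ estimates*, Geom. Funct. Anal. 24 (2014), 1831–1884.

[EFM] N. Edelen, L. A. Franco Reyna and P. Minter, *Entire area-minimizing surfaces in $\mathbf R^n$ of density two are quadratic or planar*, arXiv:2606.15795.

[HS] R. Hardt and L. Simon, *Boundary regularity and embedded solutions for the oriented Plateau problem*, Ann. of Math. 110 (1979), 439–486.

[KMW] B. Krummel, P. Minter and N. Wickramasekera, *A branch set stratification for stationary varifolds with epsilon-regularity*, arXiv:2606.01511.

[KW] B. Krummel and N. Wickramasekera, *Analysis of singularities of area-minimizing currents, Part I: planar frequency, branch points of rapid decay, and weak locally uniform approximation*, arXiv:2304.10653.

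[O] OpenAI, *Almost-everywhere regularity of stationary integral varifolds* and *A codimension-one bound for the singular set of a stationary integral varifold*, preprints, 2026, github.com/openai/math.

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

[W] G. S. Weiss, *Partial regularity for a minimum problem with free boundary*, J. Geom. Anal. 9 (1999), 317–326.
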